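\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Maximal hypersurfaces in anti-de Sitter cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}

\begin{document}

\begin{abstract}
We prove that a globally hyperbolic maximal anti-de Sitter cone-manifold of any dimension, with compact Cauchy hypersurfaces and cone angles at most $\pi$, contains a unique maximal hypersurface. The singular locus is stratified, and no convexity is assumed. This extends to all dimensions a theorem of Toulisse on 3-manifolds with particles. The maximal hypersurface is the limit of the mean curvature flow, and it is a leaf of a foliation by hypersurfaces of constant mean curvature. Uniqueness holds for all angles less than $2\pi$, while in every dimension the bound $\pi$ is optimal for existence.
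\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 2$. Glue finitely many Euclidean simplicial cones along their faces so as to obtain a space $C$ piecewise linearly homeomorphic to $\R^n$. The quadric
$$\AdS_C:=\{(x_0,x_1,z)\in\R^2\times C,\ -x_0^2-x_1^2+|z|^2=-1\}$$
is a Lorentzian manifold of curvature $-1$ outside a singular locus, which is a union of time-like totally geodesic strata. The strata of codimension two carry cone angles, and they may meet along strata of higher codimension. For $n=2$, this is the usual model of a particle in an anti-de Sitter (AdS) 3-manifold.

\begin{Def}
An \textbf{AdS cone-manifold} is a connected time-oriented space locally modelled on the spaces $\AdS_C$. It is \textbf{globally hyperbolic} if it contains a \textbf{Cauchy hypersurface}, that is, a compact topological hypersurface met exactly once by each inextensible causal curve. It is \textbf{globally hyperbolic maximal} (GHM) if moreover it is not a proper open subset of an AdS cone-manifold in which this hypersurface is still Cauchy.
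\end{Def}

Cone angles are always less than $2\pi$ in this paper. A \textbf{maximal hypersurface} is a space-like Cauchy hypersurface, orthogonal to the singular locus, whose mean curvature $H$ vanishes on the regular part. Section \ref{ads} gives the precise definitions.

\medskip
\noindent\textbf{Earlier work.} When there is no singularity, a GHM AdS manifold is foliated by hypersurfaces of constant mean curvature, exactly one of which is maximal. This is due to Barbot, B\'eguin and Zeghib \cite{BBZ} in dimension 3, and to Andersson and the same authors \cite{ABBZ} in all dimensions. The corresponding question for particles was raised in \cite[Question 5.7]{KS} and \cite{open}. Toulisse \cite{Tou} proved the existence of a unique maximal surface when the dimension is 3, the angles are less than $\pi$, and the manifold contains a convex Cauchy surface. Under the same three hypotheses, Chen and Tamburelli \cite{CT} constructed the foliation. Both rely on the convex core of Bonsante and Schlenker \cite{BS09}.

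In higher dimension, AdS polytopes and hyperbolic cone-manifolds have been used to construct smooth GHM manifolds \cite{LM,MST}. We know of no earlier existence result for maximal hypersurfaces in AdS cone-manifolds of dimension greater than 3, apart from orbifolds.

\medskip
\noindent\textbf{Maximal hypersurfaces.} Our main result has no hypothesis on the dimension, on the way the strata meet, or on convexity.

\begin{theo}\label{main}
Every GHM AdS cone-manifold $M$ of dimension $n+1\geq 3$ with cone angles at most $\pi$ contains a unique maximal hypersurface. This hypersurface is $C^{2,\alpha}$ up to the singular locus for some $\alpha>0$, and its shape operator satisfies $|A|^2\leq n$. From any $C^{2,\alpha}$ space-like Cauchy hypersurface there is a mean curvature flow, defined for all positive times, which converges to it.
\end{theo}

For $n=2$ this contains the theorem of Toulisse. We also obtain the whole foliation.

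\begin{theo}\label{cmc}
Let $M$ be as in Theorem \ref{main}. For each $c\in\R$, there is a unique space-like Cauchy hypersurface $S^c\subset M$ orthogonal to the singular locus with $H=c$. The $S^c$ are the level sets of a continuous function on $M$ which decreases strictly along future-directed causal curves.
\end{theo}

The bound on the angles cannot be raised.

\begin{theo}\label{sharp}
Let $n\geq2$.
\begin{itemize}
\item[i.] A globally hyperbolic AdS cone-manifold of dimension $n+1$ with angles less than $2\pi$ contains at most one maximal hypersurface.
\item[ii.] For each $\theta\in(\pi,2\pi)$, some GHM AdS cone-manifold of dimension $n+1$ with angles at most $\theta$ contains none.
\end{itemize}
\end{theo}

We do not treat non-compact Cauchy hypersurfaces, and we do not characterize the manifolds with angles larger than $\pi$ for which existence holds.

\medskip
\noindent\textbf{Method.} The proofs in \cite{ABBZ,Tou} use barriers, which come from the global convex geometry of $M$. We replace them by a curvature estimate. On a cone of angle $\theta$, the harmonic function $r^{2\pi/\theta}\cos(2\pi\varphi/\theta)$ has bounded Hessian at the vertex when $\theta\leq\pi$. For such angles the mean curvature flow has bounded second fundamental form, so the maximum principle applies to Simons' identity. The resulting bound, together with the maximality of $M$, gives each hypersurface of the flow a collar of fixed width. As the speed decays exponentially, the flow cannot leave $M$.

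The use of this flow in Lorentzian manifolds goes back to Ecker and Huisken \cite{EH}; see \cite{BS10} for the AdS space. The bound $|A|^2\le n$ is due to Ishihara \cite{Ish} in the smooth case. Schauder estimates for cone metrics were developed in \cite{Don,GS,dBE}, and our choice of a model cone at each scale follows de Borbon and Edwards \cite{dBE}. We prove the version we need.

\section{Euclidean cones}

\subsection{Geometry}

A \textbf{cone} is a space $C$ as in the introduction, with vertex $0$. It is bi-Lipschitz homeomorphic to $\R^n$. Let $Z_i$ be the union of its faces of dimension at most $i$. An \textbf{edge} is a face of dimension $n-2$ around which the angle is not $2\pi$. The singular locus is the union of the edges, and its complement $C^*$ is a connected flat manifold. Tensors on $C$ are tensors on $C^*$, and $z$ also denotes the radial vector field. The letter $K$ denotes constants which may change from line to line.

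For a tensor $\sigma$ and $\alpha\in(0,1]$, let $[\sigma]_\alpha$ be the least $K$ such that the values of $\sigma$ at the ends of any path of length $\ell$ in $C^*$, compared by parallel transport, differ by at most $K\ell^\alpha$. This defines the spaces $C^{m,\alpha}$ and their norms $\|\cdot\|_{m,\alpha}$. Almost every ray issued from a regular point stays in $C^*$. Restricting to such rays gives the usual interpolation inequalities, for instance
\begin{equation}\label{interp}
\|u\|_{C^2}\leq K\|u\|_\infty^{\alpha/(2+\alpha)}\|u\|_{2,\alpha}^{2/(2+\alpha)}.
\end{equation}
A ball $B(x,r)$ is \textbf{conical} if it is isometric to the ball of radius $r$ about the vertex of the tangent cone at $x$. There are finitely many tangent cones.

\begin{lemma}\label{cones}
\begin{itemize}
\item[a.] Given $j\geq1$, there is $K$ such that for each ball $B(x,r)$ there is a conical ball $B(x',r')$ with $r'\leq Kr$ and $B(x,r)\subset B(x',r'/j)$.
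\item[b.] If $[\sigma]_\alpha<\infty$, there is a parallel tensor $\sigma(0)$ with $|\sigma-\sigma(0)|\leq K[\sigma]_\alpha|z|^\alpha$.
\item[c.] A non-zero parallel vector field $p$ is complete on $C^*$, and it splits $C$ as $\R\times C'$.
\end{itemize}
\end{lemma}

\begin{proof}
a. There is $\lambda\in(0,1)$ such that $B(x',\lambda\, d(x',Z_{i-1}))$ is conical for all $x'\in Z_i\setminus Z_{i-1}$. Set $R_n=1$ and $R_{i-1}=3jR_i/\lambda$. Take the least $i$ with $d(x,Z_i)\leq R_ir$, a point $x'\in Z_i$ closest to $x$, and $r'=2jR_ir$.

b. The holonomy group is generated by finitely many loops, which can be scaled into $B(0,r)$ with length at most $Kr$. So on $B(0,r)$ the tensor $\sigma$ is within $K[\sigma]_\alpha r^\alpha$ of a parallel tensor. Let $r\to0$ along a dyadic sequence.

c. The field $p$ is fixed by the holonomy, so it is tangent to the edges. Its flow lines can therefore leave $C^*$ only through $Z_{n-3}$. So the flows at times $\pm s$ are defined outside closed sets of codimension two, and they are mutually inverse local isometries. They extend to isometries of $C$, which preserve $C^*$. Take $C'=\{\langle p,z\rangle=0\}$.
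\end{proof}

Thus $C=\R^k\times C'$, where $C'$ has no non-zero parallel vector field. We write $k=k(C)$.

\begin{lemma}\label{exp}
There is $\lambda>0$ with the following property. If $V$ is a $C^1$ vector field on $C^*$ with $|\nabla V|\leq\lambda$, then the segments $\exp_z(sV(z))$, $s\in[0,1]$, stay in $C^*$. If $V$ has bounded support, $F(z):=\exp_z V(z)$ extends to a bi-Lipschitz homeomorphism of $C$ preserving $C^*$, with constants at most $2$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on the dimension. If $C=\R\times C'$, apply it to the $C'$-component of $V$ on the slice through $z$. Otherwise $|V(z)|\leq K\lambda|z|$ by Lemma \ref{cones}, and by scaling we may assume $|z|=1$. Cover the unit sphere by finitely many balls $B(x_i,r_i/4)$ with $B(x_i,r_i)$ conical and $|x_i|=1$. The tangent cone at $x_i$ splits off a line. Cutting off $V$ outside $B(x_i,r_i/2)$ gives a field on that cone with derivative at most $K\lambda$. The segment has length at most $K\lambda$, so the first case applies when $\lambda$ is small.

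In parallel frames $dF=\Id+\nabla V$, so for $\lambda\le 1/2$ the map $F$ is a Lipschitz local diffeomorphism of $C^*$. Every singular point is a limit of arbitrarily short loops with non-trivial holonomy. As $F$ is homotopic to the identity in $C^*$, its extension to $C$ sends singular points to singular points. Hence $F:C^*\to C^*$ is proper, so it is a covering. It has degree one because it is the identity far from the vertex.
\end{proof}

\subsection{The heat equation}

Set $Q_r(x,t)=B(x,r)\times(t-r^2,t]$. Since $C$ is bi-Lipschitz to $\R^n$, the De Giorgi--Nash--Moser theory applies \cite{SC}. Non-negative weak subsolutions of the heat equation are bounded on $Q_{r/2}$ by a constant times their $L^2$ mean on $Q_r$. Non-negative weak supersolutions satisfy the weak Harnack inequality. The semigroup $P_t=e^{t\Delta}$ preserves constants and has Gaussian upper bounds.

The singular locus has codimension two. So, locally, there are cut-off functions $\eta$ vanishing near it, with $\eta\to1$ on $C^*$ and $\int|\nabla\eta|^2\to0$. It follows that \emph{a bounded subsolution on $C^*$ is a weak subsolution on $C$}. The same holds for any uniformly elliptic or parabolic operator in divergence form with bounded coefficients.

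Call a tensor \textbf{caloric} if its components in parallel frames solve the heat equation on $C^*$. Its norm is then a subsolution. We only use tensors of order at most two.

\begin{lemma}\label{holder}
There is $\gamma\in(0,1)$ such that, if $\sigma$ is caloric and $|\sigma|\leq1$ on $Q_1$, then on each small cylinder $Q_r$ centered in $Q_{1/2}$ it is within $Kr^\gamma$ of a parallel tensor independent of time. In particular $[\sigma]_\gamma\leq K$ on $Q_{1/2}$.
\end{lemma}

\begin{proof}
For a cylinder $Q$ over a conical ball, let $\osc_Q\sigma=\inf_p\sup_Q|\sigma-p|$, where $p$ is parallel and independent of time. We claim that $\osc_{Q_{r/j}}\sigma\leq(1-1/j)\osc_{Q_r}\sigma$ for some integer $j$. The lemma follows by iterating this with Lemma \ref{cones}.a.

If the claim fails, then on one of the tangent cones there are caloric tensors with $|\sigma_j|\leq1$ on $Q_1$ and $\osc_{Q_{1/j}}\sigma_j>1-1/j$. A subsequence converges smoothly on the regular part to some $\sigma$. The functions $|\sigma_j-\sigma|$ are bounded subsolutions tending to $0$ in $L^2$, hence uniformly on $Q_{1/2}$. So $\osc_{Q_r}\sigma\geq1$, and in particular $\sup_{Q_r}|\sigma|=1$, for all small $r$. Now $(\partial_t-\Delta)|\sigma|^2=-2|\nabla\sigma|^2$. The weak Harnack inequality gives $|\sigma|\equiv1$, so $\sigma$ is parallel and independent of time. This is a contradiction.
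\end{proof}

The next lemma is the only place where the bound $\pi$ is used.

\begin{lemma}\label{hessian}
Assume that the angles of $C$ are at most $\pi$. If $w$ is a caloric function with $|w|\leq1$ on $Q_1$, then $|\nabla w|+|\nabla^2w|+[\nabla^2w]_\gamma\leq K$ on $Q_{1/2}$.
\end{lemma}

\begin{proof}
We shrink the cylinder finitely many times without mention. Lemma \ref{holder}, applied to iterated difference quotients, bounds all time derivatives of $w$. It also bounds the derivatives along a Euclidean factor of $C$.

Suppose first that $C=\R^{n-2}\times C_\theta$, with $C_\theta$ the plane cone of angle $\theta=2\pi\beta\leq\pi$. Let $y$ be the coordinate on $\R^{n-2}$, let $r$ be the distance to the edge, and let $\zeta$ be a conformal coordinate on $C_\theta$ with $r=|\zeta|^\beta$. The function $\Delta_{C_\theta}w=\partial_tw-\Delta_yw$ is bounded and caloric, so it equals $f_0(y,t)+O(r^\gamma)$. For fixed $(y,t)$, the bounded function $v=w-f_0r^2/4$ therefore satisfies
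$$\Delta_\zeta v=O(|\zeta|^{\mu-2}),\qquad \mu=(2+\gamma)\beta.$$
We may assume $\mu\neq1$. Writing $v$ as a Newtonian potential plus a harmonic function gives $v-v(0)=O(|\zeta|^{\min(\mu,1)})$. This is $O(r^2)$ because $2\beta\leq1$. So $w-w_0=O(r^2)$, where $w_0(y,t)$ is the restriction of $w$ to the edge, a function with bounded derivatives of all orders. Interior estimates for $w-w_0$ at scale $r$ now bound $\nabla w$ and $\nabla^2w$.

In general, let $\delta$ be the distance to $Z_{n-3}$, truncated at a small constant. By Lemma \ref{cones}.a, each regular point lies in the inner half of a conical ball of radius comparable to $\delta$ which avoids $Z_{n-3}$. This ball is Euclidean or of the form just treated. On the corresponding cylinder, $w$ is within $K\delta^\gamma$ of a constant. Rescaling gives
$$f:=|\nabla w|\leq K\delta^{\gamma-1}.$$
The function $f$ is a weak subsolution outside $Z_{n-3}$. Choose $p>1$ with $p(1-\gamma)<1$. Then $f$ is bounded in $L^p$. If $\eta$ cuts off the $\epsilon$-neighborhood of $Z_{n-3}$, then
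$$\int f^p|\nabla\eta|^2\leq K\epsilon^{p(\gamma-1)+1}\longrightarrow0.$$
So the test functions $\phi^2f^{p-1}\min(f,L)^q$ of Moser's iteration, with $\phi$ a cut-off function, are allowed across $Z_{n-3}$. Hence $f\leq K$.

Lemma \ref{holder} now applies to $\nabla w$. As $\partial_tw$ is bounded, on the same cylinders $w$ is within $K\delta^{1+\gamma}$ of a function with parallel gradient and independent of time. Hence $|\nabla^2w|\leq K\delta^{\gamma-1}$. Repeating the argument with $f=|\nabla^2w|$ shows that $\nabla^2w$ is bounded. Lemma \ref{holder} then bounds $[\nabla^2w]_\gamma$.
\end{proof}

Let $\mathcal F_T$ be the space of continuous functions on $C\times[0,T]$ with $\sup_t\|f\|_{0,\alpha}<\infty$. Let $\mathcal E_T$ be the space of functions $u$ with $u(\cdot,0)=0$, $\partial_tu\in\mathcal F_T$ and $\sup_t\|u\|_{2,\alpha}<\infty$. By \eqref{interp},
\begin{equation}\label{small}
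\sup_t\|u\|_{C^2}\leq KT^{\alpha/(2+\alpha)}\|u\|_{\mathcal E_T}.
\end{equation}

\begin{prop}\label{schauder}
If the angles of $C$ are at most $\pi$ and $0<\alpha<\gamma$, then $\partial_t-\Delta:\mathcal E_T\to\mathcal F_T$ is invertible. The norm of the inverse is bounded independently of $T\leq1$.
\end{prop}

\begin{proof}
Bounded solutions are unique, so it suffices to estimate $u(t)=\int_0^tP_{t-s}f(s)\,ds$. For $f\in C^{0,\alpha}$, the Gaussian bound gives $|P_sf-f(x)|\leq K[f]_\alpha t^{\alpha/2}$ on $B(x,\sqrt t)\times(0,t]$. Lemma \ref{hessian}, rescaled, yields
$$|\nabla^2P_tf|\leq K[f]_\alpha t^{\alpha/2-1},\qquad[\nabla^2P_tf]_\gamma\leq K[f]_\alpha t^{(\alpha-\gamma)/2-1}.$$
The first inequality bounds $\nabla^2u$. To estimate the variation of $\nabla^2u$ along a path of length $\ell$, use the first inequality for $t-s\leq\ell^2$ and the second for $t-s\geq\ell^2$. The result is at most $K\ell^\alpha\|f\|_{\mathcal F_T}$. The equation then controls $\partial_tu$.
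\end{proof}

\section{AdS GHM cone-manifolds}\label{ads}

\subsection{Local models}

Write $x_0+ix_1=\sqrt{1+|z|^2}\,e^{ih}$. In the coordinates $(h,z)$, the metric of $\AdS_C$ is
$$-(1+|z|^2)dh^2+|dz|^2-\frac{\langle z,dz\rangle^2}{1+|z|^2}.$$
The curves $z=\text{const}$ are called \textbf{vertical}, the curve $z=0$ is the \textbf{axis}, and $o=(1,0,0)$. An isometry is a homeomorphism which restricts to an isometry between the regular parts. Changes of charts are required to be isometries. An isometry of a connected open set is determined by its germ at a point, since the regular part is connected.

\begin{lemma}\label{rigid}
An isometry between neighborhoods of $o$ in $\AdS_C$ and in $\AdS_{\widetilde C}$, sending $o$ to $o$, extends to an isometry $\R^2\times C\to\R^2\times\widetilde C$ which preserves the quadrics.
\end{lemma}

\begin{proof}
Extend it by homogeneity to an isometry between neighborhoods of $o$ in these flat spaces. It preserves the radial field centered at $o$, so it commutes with the dilations about $o$ and extends globally. It also preserves the radial field centered at the origin.
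\end{proof}

If $C=\R^k\times C'$ with $k=k(C)$, the group $SO_0(k,2)$ acts on $\AdS_C$. It is transitive on the future time-like directions of the \textbf{minimal stratum} $\{z'=0\}$. Near a point with $z'\ne0$, the cone $C$ splits off one more line. Hence each point $x$ of an AdS cone-manifold has a chart \textbf{centered} at $x$, that is, sending $x$ to $o$.

By Lemma \ref{rigid}, the cone $C_x$ of this chart is well defined up to isometry. We call it the \textbf{type} of $x$, and set $k(x)=k(C_x)$. In such a chart,
\begin{equation}\label{rank}
k(\cdot)\geq k(x),\text{ with equality exactly on the minimal stratum.}
\end{equation}
Two charts centered at $x$ differ by an element of $O(k,2)$ and an isometry of $C'$. So changes of charts have locally bounded derivatives of all orders, and the classes $C^{m,\alpha}$ make sense. A tensor is called \textbf{smooth} if all its derivatives are locally bounded. Functions of $h$ and $|z|^2$ provide smooth partitions of unity.

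\subsection{Causality}

In a chart, the metric is $(1+|z|^2)(-dh^2+\bar g)$, with $\bar g$ independent of $h$. Causal curves are the curves $h\mapsto(h,z(h))$ that are 1-Lipschitz for the length metric of $\bar g$. Their length is $\int\sqrt{(1+|z|^2)(1-|\dot z|_{\bar g}^2)}\,dh$, which is upper semi-continuous under uniform convergence. Chronological futures are open, and a causal curve followed by a time-like one can be deformed to a time-like one.

These local properties are all that the classical proofs \cite[Chapter 14]{ON} need in order to give the following. Let $S$ be a Cauchy hypersurface of $M$. Then the causal relation is a closed order, and the sets $J^-(y)\cap J^+(S)$ are compact. The supremum $\tau_S(y)$ of the lengths of causal curves from $S$ to $y$ is attained, and is continuous in $y$. We extend $\tau_S$ to the past of $S$ with a negative sign.

\emph{Only finitely many types occur in $M$.} Indeed, the closure of the set of points of a given type is a union of vertical segments in each chart. So it contains an inextensible time-like curve, and it meets $S$. But $S$ is covered by finitely many charts, each containing finitely many types. When the angles are at most $\pi$, we fix $\alpha>0$ so small that Proposition \ref{schauder} holds for all these types.

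\subsection{Space-like hypersurfaces}

\begin{Def}
A hypersurface is \textbf{space-like and orthogonal to the singular locus}, or simply \textbf{space-like}, if each of its points has a centered chart in which it is a graph $h=u(z)$, where $u$ is $C^\infty$ on the regular part and $\nabla u\to0$ as $z\to0$. It is \textbf{admissible} if moreover it is Cauchy and the functions $u$ are $C^{2,\alpha}$.
\end{Def}

For $n=2$, the maximal surfaces of \cite{Tou} are space-like in this sense, see \cite[Section 3.2]{Tou}. A $C^{1,\alpha}$ graph with uniformly time-like normal satisfies the condition on $\nabla u$ after a change of chart: by Lemma \ref{cones}, $\nabla u(0)$ lies in $\R^k$ and can be removed by a boost.

We denote by $g$ the induced metric and by $\nu$ the future unit normal. The shape operator is $A=\nabla\nu$, and $H=\tr A$.

\begin{lemma}\label{start}
A globally hyperbolic AdS cone-manifold contains an admissible hypersurface.
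\end{lemma}

\begin{proof}
We follow \cite{BeS}. Let $\Sigma$ be a Cauchy hypersurface and $x\in\Sigma$. Take $q$ on the axis of a chart centered at $x$, in the past of $x$, and so close to $x$ that $J^+(q)\cap J^-(\Sigma)$ lies in the chart. Translate $h$ so that $q=o$. Define $f_q$ on $J^-(\Sigma)$ as $\exp(-1/(1-x_0))$ on $I^+(q)$ and $0$ elsewhere. This function is smooth, and its gradient is past time-like where $f_q>0$. A finite sum $f$ of such functions is positive on $\Sigma$. For small $\epsilon>0$, the set $\{f=\epsilon\}$ is admissible.
\end{proof}

\begin{rem}\label{double}
Consider a region of the AdS space bounded by hyperplanes, all of whose faces are time-like. Its double is an AdS cone-manifold, whose cone angles are twice the dihedral angles. For example, let $P_1\subset\mathbb H^{l}$ and $P_2\subset\mathbb H^{n-l}$ be compact simplices with acute angles. Consider the points $(\cos s\cdot x,\sin s\cdot y)\in\R^{l,1}\times\R^{n-l,1}$ with $x\in P_1$, $y\in P_2$ and $s$ close to $\pi/4$. The normals to the $n+2$ walls form a basis of $\R^{n,2}$, so the dihedral angles can be decreased slightly and independently. Maximal extensions of the doubles satisfy the hypotheses of Theorem \ref{main}. They exist in all dimensions, and for generic angles they are not orbifolds.
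\end{rem}

\section{Existence of a maximal hypersurface}

In this section $M$ is GHM with angles at most $\pi$, and $c\in\R$ is fixed. A \textbf{flow} is a family of admissible hypersurfaces $S_t$, locally bounded in $C^{2,\alpha}$, which moves with normal velocity $(H-c)\nu$.

\begin{prop}\label{existence}
From any admissible hypersurface there is a flow defined on $[0,\infty)$. It converges in $C^2$ to an admissible hypersurface with $H=c$.
\end{prop}

The proof has four steps.
\begin{enumerate}
\item[\textbf{Step 1}] A hypersurface with bounded curvature has a collar of definite width in $M$.
\item[\textbf{Step 2}] The flow exists for a short time.
\item[\textbf{Step 3}] Its curvature is bounded and its speed decays exponentially.
\item[\textbf{Step 4}] It can be continued forever, and it converges.
\end{enumerate}

\subsection{First step}

\begin{prop}\label{collar}
For each $\Lambda$ there is $\epsilon>0$ such that, if $S$ is admissible and $|A|\leq\Lambda$, then $\{|\tau_S|<\epsilon\}\subset M$ is isometric to $N:=S\times(-\epsilon,\epsilon)$ with the metric
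$$-ds^2+g\big((\cos s+\sin s\,A)\,\cdot\,,(\cos s+\sin s\,A)\,\cdot\,\big),$$
and $\tau_S=s$.
\end{prop}

\begin{proof}
\textbf{$N$ is an AdS cone-manifold.} Near a point of $S$, write $S$ as the graph of a function $u$ with $u(0)=0$ and $\nabla u(0)=0$. Let $X(z)$ be the corresponding point of $\AdS_C$. The $C$-component $V$ of $\nu$ satisfies $V(0)=0$ and $|\nabla V|\leq2\Lambda+1$ near $0$. After a cut-off, $V$ is defined on $C$ and $|\nabla V|\leq K(\Lambda+1)$. The normal exponential map
$$\Phi(z,s)=\cos s\,X(z)+\sin s\,\nu(z)$$
has $C$-component $\cos s\cdot\exp_z(\tan s\,V(z))$.

As there are finitely many types, Lemma \ref{exp} applies for $|s|\leq\epsilon$, with $\epsilon$ depending only on $M$ and $\Lambda$. So the $C$-component is uniformly bi-Lipschitz in $z$ and preserves the regular part. Its derivative in $s$ is $O(|z|)$. The function $h\circ\Phi-s$ has derivatives tending to $0$ with $z$. Therefore $\Phi$ is injective near $\{0\}\times[-\epsilon,\epsilon]$, and it is open by invariance of domain. It pulls back the AdS metric to that of $N$, and so provides charts for $N$.

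The hypersurface $S$ is Cauchy in $N$. For small $s$, the maps $\Phi$ identify a neighborhood of $S$ in $N$ with a neighborhood of $S$ in $M$.

\medskip
\noindent\textbf{Embedding a part of $M$ in $N$.} We adapt the argument of Choquet-Bruhat and Geroch \cite{CG}; compare \cite[Proposition 2.6]{BS09}. Write $J_y=J^-(y)\cap J^+(S)$. Let $\Omega$ be the set of $y\in J^+(S)$ such that the identification near $S$ extends to a local isometry from a neighborhood of $J_y$ to $N$. This set is open in $J^+(S)$, and $J_y\subset\Omega$ for $y\in\Omega$. By unique continuation along causal curves, the extensions define a local isometry $\chi:\Omega\to N$.

Since $J_y$ is compact, every past-directed causal curve from $\chi(y)$ to $S$ lifts to a curve from $y$ to $S$. By uniqueness of lifts, $\chi$ is injective. It identifies the pasts of $y$ and $\chi(y)$ in $J^+(S)$, so $\tau_S=s\circ\chi<\epsilon$ on $\Omega$.

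We claim that $\Omega=\{0\leq\tau_S<\epsilon\}$. Otherwise take $y'\notin\Omega$ with $0<\tau_S(y')<\epsilon$. Let $y$ be minimal for the causal order in the compact set $J_{y'}\setminus\Omega$. Then $J_y\setminus\{y\}\subset\Omega$. Let $\ell$ be a short piece of the axis of a chart centered at $y$, arriving at $y$ from the past. As $\tau_S(y)<\epsilon$, the curve $\chi(\ell)$ has an endpoint $q\in N$. The map $\chi$ sends $I^-(y)\cap I^+(S)$ onto $I^-(q)\cap I^+(S)$. So the preimage of an axis arriving at $q$ has an endpoint with the same past as $y$, and this endpoint is $y$.

Applying \eqref{rank} along these two curves gives $k(y)\geq k(q)\geq k(y)$. Hence $\chi(\ell)$ lies in the minimal stratum of a chart centered at $q$. By Lemma \ref{rigid}, the germ of $\chi$ at a point of $\ell$ extends to an isometry $\Psi$ between the two models. By continuation along $\ell$, we have $\Psi(y)=q$. Let $B$ be a small vertical cylinder around $y$ whose bottom lies in $I^-(y)$. Then $B\cap\Omega$ is connected, so $\Psi=\chi$ on it. Thus $\chi$ extends to $\Omega\cup B$, and $y\in\Omega$. This contradiction proves the claim.

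\medskip
\noindent\textbf{Using maximality.} Arguing in the same way in the past, we get an isometric embedding $\chi:\{|\tau_S|<\epsilon\}\to N$ with $s\circ\chi=\tau_S$. Glue $M$ to $N$ along $\chi$. If $y_i\to y$ in $M$ and $\chi(y_i)\to q$ in $N$, then $|\tau_S(y)|=|s(q)|<\epsilon$, so $\chi(y)=q$. The glued space is therefore Hausdorff. A causal curve starting in $M$ (or in $N$) and heading towards $S$ stays there until it meets $S$. So $S$ is Cauchy in the glued space. As $M$ is maximal, $\chi$ is onto.
\end{proof}

\subsection{Second step}

\begin{prop}\label{short}
From any admissible hypersurface $S$ there is a flow defined on some interval $[0,T]$ with $T>0$.
\end{prop}

\begin{proof}
Define $\mathcal E_T$ and $\mathcal F_T$ on $S$ by using charts. We first invert $\partial_t-\Delta_g$. In a chart with $\nabla u(0)=0$, the principal coefficients of $\Delta_g$ tend to those of the flat Laplacian $\Delta$ at the vertex. Cut off $\Delta_g-\Delta$ outside a small ball. By \eqref{small}, the resulting operator $\mathcal E_T\to\mathcal F_T$ has small norm when $T$ is small. So Proposition \ref{schauder} gives a local inverse of $\partial_t-\Delta_g$.

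Patch finitely many local inverses with a partition of unity. The errors are commutators of order one, which are small by \eqref{small}. Hence $\partial_t-\Delta_g:\mathcal E_T\to\mathcal F_T$ has a right inverse, bounded uniformly for small $T$.

Let $\xi$ be a smooth future unit time-like vector field near $S$. For a function $u$ on $S$, set
$$X_u=\exp(u\xi)=\cos u\,X+\sin u\,\xi.$$
In a chart, the $C$-component of $X_u$ is $\exp_zW$, where $W=(\cos u-1)z+\sin u\,\xi_C$ and $\xi_C$ is the $C$-component of $\xi$. If $u\in C^{2,\alpha}$ is small in $C^1$, Lemma \ref{exp} shows that $X_u$ is well defined and that its image is locally a $C^{2,\alpha}$ graph. Being $C^1$-close to $S$, this image is a Cauchy hypersurface. The flow equation becomes
$$\partial_tu=g^{ij}(x,u,\nabla u)\nabla_i\nabla_ju+b(x,u,\nabla u).$$
Here $g^{ij}(x,0,0)$ is the inverse of the metric of $S$, and the coefficients are smooth in $(u,\nabla u)$ and $C^{0,\alpha}$ in $x$.

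By \eqref{small}, the map $u\mapsto(g^{ij}(x,u,\nabla u)-g^{ij}(x,0,0))\nabla_i\nabla_ju+b$ from a fixed ball of $\mathcal E_T$ to $\mathcal F_T$ has Lipschitz constant tending to $0$ with $T$. The contraction principle gives a solution. It is $C^\infty$ on the regular part by interior regularity.
\end{proof}

\subsection{Third step}

For two Cauchy hypersurfaces, let $D(S,S')=\max_{S'}|\tau_S|$. This is the largest length of a causal curve with one end on each. It satisfies the triangle inequality, because every causal curve can be extended so as to meet a third Cauchy hypersurface; compare \cite{LP}.

\begin{prop}\label{apriori}
There are constants $\Lambda$ and $K_0$, depending only on $c$ and $S_0$, such that along a flow
$$|A|\leq\Lambda,\qquad|H-c|\leq K_0e^{-nt},\qquad D(S_t,S_{t'})\leq K_0\,|e^{-nt}-e^{-nt'}|.$$
\end{prop}

\begin{proof}
On the regular part, differentiate in time along the normals. The variation formula for $A$ and Simons' identity read
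\begin{align*}
\partial_tA&=\nabla^2H-(H-c)(\Id+A^2),\\
\tfrac12\Delta|A|^2&=|\nabla A|^2+\langle A,\nabla^2H\rangle+|A|^4-H\tr A^3-n|A|^2+H^2.
\end{align*}
It follows that
\begin{align}
(\partial_t-\Delta)(H-c)&=-(n+|A|^2)(H-c),\notag\\
\tfrac12(\partial_t-\Delta)|A|^2&=-|\nabla A|^2-|A|^4+n|A|^2-2H^2+cH+c\tr A^3.\label{simons}
\end{align}
The right-hand side of \eqref{simons} is negative when $|A|$ exceeds a constant $\Lambda_0(n,c)$.

On a short time interval, use the parametrization $X_u$. The operator $\partial_t-\Delta$ is then uniformly parabolic in divergence form with respect to a fixed volume, with a bounded drift. The functions $H$ and $|A|^2$ are bounded, and continuous in time. So the maximum principle holds across the singular locus: if $f$ is bounded, initially at most $\kappa$, and a subsolution where $f>\kappa$, then $f\leq\kappa$. To see this, test with $\eta^2(f-\kappa)_+$, let $\int|\nabla\eta|^2\to0$, and use Gronwall's lemma. Applying this to $|A|^2$ and to $\pm e^{nt}(H-c)$ gives the first two bounds.

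In the collar of $S_t$, the function $\tau_{S_t}$ has Lipschitz gradient, equal to $-\nu$ on $S_t$. Hence $D(S_t,S_{t+\delta})\leq|\delta|\sup_{S_t}|H-c|+o(\delta)$. The third bound follows from the triangle inequality.
\end{proof}

\subsection{Fourth step}

Let $(S_t)$ be a flow on $[0,T)$, with $T\leq\infty$. Let $\epsilon$ be given by Proposition \ref{collar} for the constant $\Lambda$ above. By Proposition \ref{apriori}, there is $t_0<T$ such that all $S_t$ with $t\geq t_0$ lie in the compact part $\{|s|\leq\epsilon/2\}$ of the collar of $S_{t_0}$. They are graphs of functions over $S_{t_0}$. Two of these functions differ by at most $D(S_t,S_{t'})$. So $S_t$ converges uniformly to a hypersurface $S_T\subset M$ as $t\to T$.

\begin{lemma}
The hypersurfaces $S_t$, $t\geq t_0$, are uniformly space-like.
\end{lemma}

\begin{proof}
Let $\nabla$ denote the gradient on $S_t$, and let $v=ds(\nu)=\sqrt{1+|\nabla s|^2}$. For a unit vector $e$ tangent to $S_t$,
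$$dv(e)=ds(Ae)+\Hess s(e,\nu).$$
The form $\Hess s$ vanishes on $\partial_s$ and is bounded on the level sets of $s$. The components of $e$ and $\nu$ along these level sets have norms at most $v$ and $|\nabla s|$. So $|\nabla\log v|\leq K|\nabla s|$, with $K$ independent of $t$.

The Lipschitz function $G=\log v+2Ks$ therefore satisfies $dG(\nabla s)\geq K|\nabla s|^2$. In a chart centered at a maximum point of $G$, let $p$ be the value at the vertex of the Lipschitz field $\nabla s$. If $p\neq0$, then $G$ increases at a definite rate along the flow lines of $p$ near the vertex, which is impossible. So $v=1$ at that point. Hence $\log v\leq2K\epsilon$ everywhere.
\end{proof}

Take a chart centered at a point of $S_T$. For $t$ close to $T$, the $S_t$ are graphs of functions $u_t$ over a fixed ball. By the lemma and the bound on $A$, the Hessians $\nabla^2u_t$ are uniformly bounded. By interpolation, $\nabla u_t$ converges uniformly to the Lipschitz field $\nabla u_T$. After a boost, we may assume $\nabla u_T(0)=0$. The flow equation is
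$$\partial_tu=g^{ij}(z,\nabla u)\nabla_i\nabla_ju+b(z,\nabla u).$$
Its coefficients are uniformly Lipschitz in $z$. Moreover $g^{ij}$ is as close as we wish to $\delta^{ij}$ when $z$ is close to $0$ and $t$ is close to $T$.

Multiply $u$ by a cut-off function in space and time supported in this region. The product $w$ solves
$$\partial_tw-\Delta w=a^{ij}\nabla_i\nabla_jw+f,$$
where $a$ and $f$ are bounded in $C^{0,\alpha}$ and $\sup|a|$ is small. We have $[a\nabla^2w]_\alpha\leq\sup|a|\,[\nabla^2w]_\alpha+K$. So Proposition \ref{schauder} bounds $w$ in $C^{2,\alpha}$, uniformly as $t\to T$. When $T=\infty$, we apply it on time intervals of length one.

Thus $S_t\to S_T$ in $C^2$, and $S_T$ is $C^{2,\alpha}$. It is $C^\infty$ on the regular part by interior estimates. It is a uniformly space-like limit of Cauchy hypersurfaces in a compact set, so it is admissible.

If $T<\infty$, Proposition \ref{short} continues the flow beyond $T$. So a flow which cannot be continued has $T=\infty$. Its limit satisfies $H=c$ by Proposition \ref{apriori}. This proves Proposition \ref{existence}. \qed

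\begin{rem}\label{ishihara}
If $c=0$, Simons' identity on the limit gives $\frac12\Delta|A|^2\geq|A|^2(|A|^2-n)$. As $|A|^2$ is bounded, the maximum principle gives $|A|^2\leq n$.
\end{rem}

\section{Uniqueness}

In this section $M$ is globally hyperbolic with angles less than $2\pi$. Let $S$ be a space-like Cauchy hypersurface, and set $\tau=\tau_S$.

\begin{lemma}\label{geodesic}
If $y\in I^+(S)$ is regular, then $\tau(y)$ is realized by a time-like geodesic which is contained in the regular part and normal to $S$.
\end{lemma}

\begin{proof}
Take a longest causal curve from $S$ to $y$. It suffices to show that it has no singular point. Otherwise, let $x$ be the last one. In a chart centered at $x$, the curve leaves $x$ along a radial geodesic, with velocity $(1,w)$ for some $w\in C^*$.

Suppose $x\in S$. Choose the chart so that $S$ is the graph of a function $u=o(|z|)$. Starting instead from the point of $S$ over $\delta w$, for small $\delta>0$, gives a longer curve.

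Suppose $x\notin S$. Radial geodesics are locally longest, since they are calibrated by $\arccos x_0$. So we may assume that the curve also arrives at $x$ radially, from a direction $(-1,w')$. Rescaling at $x$, the broken line from $(-1,w')$ through the origin to $(1,w)$ is a longest curve in the flat space $\R\times C$. This forces its projection to $C$ to be a shortest path with constant speed. So $C$ contains a line through $0$ and $w$.

As the angles are less than $2\pi$, the cone $C$ has non-negative curvature in the sense of Alexandrov \cite{BGP}. The splitting theorem \cite[Section 10.5]{BBI} gives $C=\R\times C'$, with $w$ lying over the vertex of $C'$. Since $w$ is regular, $C'$ is Euclidean. So $x$ is regular, a contradiction.
\end{proof}

\begin{prop}\label{comparison}
Assume that $H\leq n\tan\omega$ on $S$, with $|\omega|<\pi/2$.
\begin{itemize}
\item[i.] We have $\tau\leq\pi/2+\omega$ on $M$.
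\item[ii.] Let $S'$ be a Cauchy hypersurface with $m:=\max_{S'}\tau>0$. Assume that, near the set where this maximum is attained, $S'$ is space-like with $H\geq n\tan\omega'$, where $|\omega'|<\pi/2$. Then $m\leq\omega-\omega'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y\in I^+(S)$ be regular, let $r=\tau(y)$, and fix $\omega_1\in(\omega,\pi/2)$. The geodesic of Lemma \ref{geodesic} has no focal point before $y$. Bend $S$ slightly towards the future around the foot of this geodesic, keeping $H\leq n\tan\omega_1$ at the foot. There is then no focal point up to and including $y$. The normal exponential map of the bent hypersurface defines a smooth function $\tilde\tau\leq\tau$ near $y$, with equality at $y$.

Along the geodesic, the shape operator of the level sets of $\tilde\tau$ solves $\dot A=-\Id-A^2$. Hence $r<\pi/2+\omega_1$, and its value $A_r$ at $y$ satisfies
$$A_r\leq\cot r\cdot\Id,\qquad\tr A_r\leq n\tan(\omega_1-r).$$
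As regular points are dense, this proves i.

Suppose now that $m>\omega-\omega'$. Choose $\delta\in(0,m)$ and $\omega_1$ such that $\omega_1-m+\delta<\omega'$, and such that the hypothesis on $S'$ holds on $U=S'\cap\{\tau>m-\delta\}$. Let $y$ be a regular point of $U$. Let $\nu'$ be the normal to $S'$, and $v=d\tilde\tau(\nu')=\sqrt{1+|\nabla\tilde\tau|^2}$, where $\nabla$ is the gradient on $S'$. The component $e$ of $\nu'$ along the level set of $\tilde\tau$ has norm $|\nabla\tilde\tau|$. At $y$,
$$\Delta_{S'}\tilde\tau=H_{S'}v-\tr A_r-\langle A_re,e\rangle\geq\kappa-K|\nabla\tilde\tau|^2,$$
with constants $\kappa,K>0$ independent of $y$.

So the continuous function $f=e^{K\tau}$ satisfies $\Delta_{S'}f\geq K\kappa$ on the regular part of $U$ in the sense of support functions, and hence weakly. Being bounded, it is a weak subsolution on all of $U$. It attains its maximum in $U$, so it is constant near a maximum point. This contradicts $\Delta_{S'}f>0$.
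\end{proof}

If two space-like Cauchy hypersurfaces have the same constant mean curvature, Proposition \ref{comparison}.ii shows that neither meets the chronological future of the other. So they coincide. This proves Theorem \ref{sharp}.i. Together with Lemma \ref{start}, Proposition \ref{existence} and Remark \ref{ishihara}, it also proves Theorem \ref{main}.

\section{Consequences}

\subsection{The constant mean curvature foliation}

\begin{proof}[Proof of Theorem \ref{cmc}]
We have shown that $S^c$ exists, is unique and is admissible. Let $c>c'$. By Proposition \ref{comparison}.ii, $S^c\subset J^-(S^{c'})$ and
\begin{equation}\label{gap}
D(S^c,S^{c'})\leq\arctan(c/n)-\arctan(c'/n).
\end{equation}
Suppose that these hypersurfaces have a common point. In a chart centered there, they are graphs of functions $u\leq u'$ which agree at the vertex. By Lemma \ref{cones}, they have the same gradient at the vertex, and we may assume that it is zero. Then $\Delta(u'-u)\to c'-c<0$ as $z\to0$. This contradicts the strong maximum principle. So $S^c\subset I^-(S^{c'})$.

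By Proposition \ref{comparison}.i, $\sup_M\tau_{S^c}\to0$ as $c\to-\infty$. If a point were in the future of all the $S^c$, then $\tau_{S^c}$ would have a positive lower bound at any chronologically later point. So there is no such point. Reversing time, no point is in the past of all the $S^c$.

For $y\in M$, the number $c=\inf\{c',\ y\in J^+(S^{c'})\}$ is therefore finite. The point $y$ lies between $S^{c+\delta}$ and $S^{c-\delta}$ for all $\delta>0$. By \eqref{gap}, $\tau_{S^c}(y)=0$, that is, $y\in S^c$. So the $S^c$ partition $M$. The function equal to $c$ on $S^c$ is continuous because the sets $I^\pm(S^c)$ are open. It is strictly decreasing along future-directed causal curves because the $S^c$ are Cauchy and ordered.
\end{proof}

\subsection{Optimality of the bound on the angles}

We now prove Theorem \ref{sharp}.ii. In the example, singular lines run into each other while space is still expanding. Collisions of this kind are studied for $n=2$ in \cite{BBS}.

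\medskip
\noindent\textbf{Construction.} Use the coordinates $(\cos s\cdot x,\sin s)$ on the AdS space, with $x\in\mathbb H^n\subset\R^{n,1}$ and $|s|<\pi/2$. The metric is $-ds^2+\cos^2s\,g_{\mathbb H^n}$, and the level sets of $s$ have $H=-n\tan s$.

Let $P\subset\mathbb H^n$ be a large regular simplex. Its dihedral angles are acute. Let $e$ be a vertex, and let $a_1,\dots,a_n$ be the outer unit normals to the facets through $e$. Let $a$ be the outward unit vector at $e$ along the axis of symmetry. The products $\langle a,a_i\rangle$ are positive, and they tend to $0$ as $P$ grows.

For small $\beta>0$, set $a'=\sqrt{1+\beta^2}\,a+\beta e$ and
$$P_s=\{x\in P,\ \langle x,a'\rangle\leq\beta\tan s\}.$$
The maximum of $\langle\cdot,a'\rangle$ on $P$ is $-\beta$, attained only at $e$. So for $s$ slightly less than $-\pi/4$, the polytope $P_s$ is $P$ with the vertex $e$ cut off. It increases with $s$.

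The new facet sweeps out a piece $W$ of the time-like hyperplane with normal $(a',\beta)$. The cosines of the dihedral angles along $W$ are $-\langle a',a_i\rangle/\sqrt{1-\beta^2}$. For $P$ large and $\beta$ small, these angles are at most $\theta/2$, and all the faces are time-like. Let $M_0$ be the double of
$$\{(s,x),\ x\in P_s,\ -\pi/4-\delta<s<-\pi/4\}$$
for small $\delta$, as in Remark \ref{double}. Its angles are at most $\theta$, and the level sets of $s$ are Cauchy hypersurfaces. By Zorn's lemma, $M_0$ has a GHM extension $M$. The level sets of $s$ are still Cauchy in $M$, so $M$ has the same types as $M_0$.

\medskip
\noindent\textbf{There is no maximal hypersurface in $M$.} Let $\ell_1$ and $\ell_2$ be the time-like lines swept out by two vertices of the new facet. Their points have $k=0$. In the AdS space both converge to $(-\pi/4,e)$, so each is contained in the chronological past of the other.

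If $\ell_1$ had a future endpoint $y\in M$, then $\ell_2$ would also converge to $y$. By \eqref{rank}, both would lie on the axis of a chart centered at $y$, which is impossible. So $\ell_1$ is future-inextensible in $M$.

Suppose that $S\subset M$ is maximal. Then $\ell_1$ enters $I^+(S)$. So there is a level set $S'=\{s=s_1\}$ of $M_0$ on which $m=\max\tau_S$ is positive.

This maximum is not attained on $W$. Indeed, consider a causal curve from $S$ to a point of $S'\cap W$. Its last piece, starting from a point $(s_2,x_2)$, has length less than $s_1-s_2$, because $W$ moves strictly outwards. We can replace this piece by the segment $[s_2,s_1]\times\{x_2\}$. This segment lies in $M_0$, ends on $S'$, and is longer.

Away from $W$, the hypersurface $S'$ is space-like with $H=n\tan(-s_1)$. Proposition \ref{comparison}.ii gives $m\leq s_1<0$, a contradiction. \qed

\end{document}
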